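\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[hypertexnames=false,hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\clp}{\operatorname{clip}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pay}{\textsc{Pay}}
\newcommand{\Trim}{\textsc{Trim}}
\newcommand{\Resolve}{\textsc{Resolve}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for the Complexity of\\ Fair and Stable Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

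\begin{document}
\maketitle

\begin{abstract}
When organizations trade data without money, each wants a return that matches its contribution (\emph{reciprocity}), and no group should gain by trading on its own (\emph{core stability}). Akrami and Ray Chaudhury~\cite{AR26} recently showed that exchanges with both properties can be approximated efficiently when credit shares are cross-monotone, and that the problem is PPAD-hard when datasets are complementary. We give simpler proofs of both theorems.

Our algorithm is a single loop that passes a token among the agents, and its analysis takes about a page. It computes an exactly core-stable, $\eps$-reciprocal exchange among $n$ agents with $O(n^4L/\eps)$ approximate share queries, where $L$ is a Lipschitz bound on the shares. This improves the earlier query bound by a factor of at least $n^2$. For hardness, we streamline the earlier reduction so that the utilities are piecewise linear and the source equilibrium is recovered without a case analysis.
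\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

\paragraph{Data exchange.}
A dataset can be copied at no cost, so a group of data holders obtains the most utility when everyone shares everything. That outcome may be unfair to a holder whose data is worth much more to the others than theirs is to it. Bhaskara et al.~\cite{Bhaskara2024} and Akrami et al.~\cite{Akrami2025} study this tension by dividing each agent's utility into credits for the donors who supplied its data. An exchange is \emph{reciprocal} if every agent earns as much credit as it receives utility. It is \emph{core-stable} if no coalition can make all its members better off using only their own data.

\paragraph{Existence and computation of fair and stable exchange.}
Akrami et al.~\cite{Akrami2025} proved that the two requirements can be met together for continuous monotone utilities and a broad family of sharing rules. Akrami and Ray Chaudhury~\cite{AR26} then determined the complexity of approximating such an exchange in two settings.
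\begin{enumerate}
\item \emph{Cross-monotone shares.} Here a donor's credit cannot fall when another donor supplies less, as happens with Shapley shares of submodular utilities. They compute an exactly core-stable, $\eps$-reciprocal exchange with $O\bigl(\frac{n^5L}{\eps}(n+\log\frac{nL}{\eps})\bigr)$ share queries of tolerance $\eps/(32n^3)$ \cite[Section~3]{AR26}.
\item \emph{Supermodular utilities.} Here datasets reinforce one another. They prove PPAD-hardness at inverse-polynomial accuracy, for Shapley shares that are $6$-Lipschitz and easy to evaluate \cite[Section~4]{AR26}.
\end{enumerate}
To our knowledge, theirs are the only earlier proofs of these results.

\paragraph{Our contributions.}
We reprove both theorems under the same hypotheses. The only outside result that either proof needs is the PPAD-hardness of the problem we reduce from, due to Papadimitriou and Peng~\cite{PP23}.
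\begin{enumerate}
\item \emph{A one-loop FPTAS} (Theorem~\ref{thm:fptas}). Our main contribution is a new algorithm with no subroutines, no cycle computations, and no binary search. Its invariant is a single inequality. It makes $O(n^4L/\eps)$ queries and needs only tolerance $\eps/(4n)$.
\item \emph{A shorter hardness proof} (Theorem~\ref{thm:hardness}). We keep the outline of the reduction in~\cite{AR26} and simplify its gadget. All the restrictions in their theorem still hold, and the utilities and shares are now piecewise linear and $1$-Lipschitz.
\end{enumerate}

\subsection{Technical Overview}
\label{sec:overview}

\paragraph{The algorithm of Akrami and Ray Chaudhury.}
Their algorithm starts from full sharing and keeps a circulation $f$ of targets below the credits $c(x)$. One phase raises $f$ along cycles of a slack graph, which is built from certified lower bounds on the credits. The other phase \emph{resolves} a source of that graph, freezing the data it receives. It then brings the credits of all resolved donors down to their targets at every unresolved recipient. Lowering one credit may raise another, so this step uses a Controlled Decrease procedure with an eligibility test, relative floors, and a noisy binary search. A four-part invariant connects the phases.

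We retain three ideas from this algorithm: targets that stay below the credits, a resolution order, and the rule that data is reduced only from resolved donors to unresolved recipients.

\paragraph{Overview of our FPTAS.}
Two observations remove the rest.

\emph{Walks can replace cycles.} We read $f_{ij}$ as the amount that recipient $j$ has paid to donor $i$, and make every payment by handing over one token of small value $\eta$. An agent that receives the token and passes it on has earned exactly what it has spent. Imbalance arises only where a walk of the token begins or ends. There will be only $n$ walks, so $f$ stays within $n\eta$ of balance at every agent.

\emph{Each recipient can settle its own account.} A resolved donor's credits need not be corrected when that donor is resolved. It suffices that the credits at a recipient match its payments when the \emph{recipient} is resolved.

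These observations lead to the following rule. The token holder looks for a donor it has underpaid. If that donor is unresolved, the holder pays it with the token. If the donor is resolved, the holder accepts slightly less of its data. If there is no such donor, the holder becomes resolved and the token restarts elsewhere. Accepting less from one donor may leave another underpaid, but the same rule handles that donor later. Payments only rise and data fractions only fall, which bounds the running time.

\paragraph{Overview of PPAD hardness.}
As in~\cite{AR26}, we encode a public-goods game in a star economy. Core stability fixes the credit of each leaf, and complementary terms in the center's utility add a vertex's effort to the credits of its out-neighbors. The earlier gadget uses products and three ramp functions that act on four subintervals, and it is decoded in three cases. Ours uses minima and one ramp. The credit equation of leaf $i$ becomes $z_i+S_i=n+1$, where $z_i$ is its rescaled data and $S_i$ is its incoming effort. Applying the ramp to this equation gives the equilibrium condition.

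\subsection{Further Related Work}
\label{sec:related}

Deriving core stability from an order in which agents leave goes back to Gale's top trading cycles algorithm~\cite{SS74}. Akrami et al.~\cite{Akrami2025} brought this argument to data exchange, and Lemma~\ref{lem:core} is an instance of it. They also gave a local search for cross-monotone shares, without a polynomial bound on its length. Relaxing flow conservation and moving excess by local steps is familiar from preflow algorithms~\cite{GT88}. Our two responses to an underpaid donor resemble the proposals and refusals used to compute stable flows~\cite{CM19}. Other models of data exchange include sharing costs~\cite{Song2025} or require equal quantities of data to be traded~\cite{Hakim2026}.

\paragraph{Organization.}
The model is set out in Section~\ref{sec:prelim}. Sections~\ref{sec:alg} and~\ref{sec:hardness} contain the algorithm and the reduction, and can be read independently.

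\section{Preliminaries}
\label{sec:prelim}

We use the model of~\cite{Akrami2025,AR26}. In an exchange $x\in[0,1]^{n\times n}$, agent $i$ gives the fraction $x_{ij}$ of its data to agent $j$. The utility $u_j$ and the shares, or credits, $c_{1j},\dots,c_{nj}$ are continuous functions of column $j$ of $x$, which we call the \emph{bundle} of $j$. Utilities are nondecreasing, lie in $[0,1]$, and vanish on the zero bundle. Shares are nonnegative, $c_{ij}$ is nondecreasing in $x_{ij}$, and
\begin{equation}
c_{ij}(x)=0\ \text{ whenever }x_{ij}=0,\qquad\qquad \sum_i c_{ij}(x)=u_j(x).
\label{eq:admissible}
\end{equation}
The two conditions in~\eqref{eq:admissible} are called \emph{normalization} and \emph{efficiency}. For a bundle $z$ and a set $T$ of donors, $z[T]$ is obtained from $z$ by setting the coordinates outside $T$ to zero. Thus $\one[T]$ is the best bundle that a coalition $T$ can offer any of its members.

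\begin{definition}
The \emph{surplus} of agent $i$ is
\[
\Delta_i(x)=\sum_k c_{ik}(x)-u_i(x)=\sum_k c_{ik}(x)-\sum_k c_{ki}(x).
\]
We call $x$ \emph{$\eps$-reciprocal} when every surplus lies in $[-\eps,\eps]$. A nonempty coalition $T$ \emph{$\eps$-blocks} $x$ if $u_i(\one[T])>u_i(x)+\eps$ for all $i\in T$. We call $x$ \emph{$\eps$-core-stable} when no coalition $\eps$-blocks it, and \emph{exactly core-stable} when this holds for $\eps=0$.
\end{definition}

The shares are \emph{cross-monotone} if lowering $x_{kj}$ never lowers $c_{ij}$ for $i\ne k$. The algorithm is given a rational $L\ge1$ such that each $c_{ij}$ is $L$-Lipschitz in $x_{ij}$. A \emph{query of tolerance $\tau$} returns a rational number of polynomial bit length within $\tau$ of a requested share. The error may be adversarial. The oracle is \emph{efficient} if it answers in time polynomial in the input size and $1/\tau$.

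The \emph{Shapley share}~\cite{Shapley53} of donor $i$ in a bundle $z$ of recipient $j$ is the expectation of
\[
m_B(z)=u_j(z[B\cup\{i\}])-u_j(z[B]),
\]
where $B$ is the set of donors that come before $i$ in a uniformly random order. Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. A function $u$ is \emph{lattice-submodular} if $u(z\vee w)+u(z\wedge w)\le u(z)+u(w)$ for all $z,w$, and \emph{lattice-supermodular} if $-u$ is lattice-submodular. The next fact is known~\cite{Akrami2025,AR26}, and we include its proof for completeness.

\begin{proposition}
\label{prop:shapley}
Shapley shares satisfy the conditions on shares above. If $u_j$ is $L$-Lipschitz in each coordinate, then $c_{ij}$ is $L$-Lipschitz in $x_{ij}$. If the utilities are lattice-submodular, then the shares are cross-monotone.
\end{proposition}
\begin{proof}
Only the first term of $m_B$ involves $z_i$. So $m_B$ is continuous, vanishes at $z_i=0$, is nondecreasing in $z_i$, and inherits any Lipschitz bound in $z_i$. In a fixed order, the marginals of all donors sum to $u_j(z)$, which gives efficiency. Finally, let $z'\ge z$ with $z'_i=z_i$. The bundles $z[B\cup\{i\}]$ and $z'[B]$ have maximum $z'[B\cup\{i\}]$ and minimum $z[B]$, so submodularity gives $m_B(z')\le m_B(z)$. Taking expectations proves all the claims.
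\end{proof}

\section{The Algorithm}
\label{sec:alg}

\subsection{The token algorithm}

Assume that the shares are cross-monotone, fix a rational $0<\eps\le1$, and set
\[
\eta=\frac{\eps}{4n},\qquad K=\left\lceil\frac{L}{\eta}\right\rceil.
\]
Algorithm~\ref{alg:token} stores an exchange $x$, the amount $f_{ij}$ that each recipient $j$ has paid to each donor $i$, and the set $R$ of unresolved agents. The payments are only bookkeeping and are not part of the output. The token is always held by an agent $j\in R$. The case $i=j$ is allowed, and the holder then pays itself.

\begin{algorithm}[ht]
\caption{The token algorithm}
\label{alg:token}
\begin{algorithmic}[1]
\State $x\gets\one$; $f\gets0$; $R\gets[n]$; $j\gets1$. \Comment{Agent $j$ holds the token}
\While{$R\ne\varnothing$}
  \State Query an estimate $\widehat c_{ij}$ of $c_{ij}(x)$ with tolerance $\eta$, for every $i\in[n]$.
  \If{some $i$ has $\widehat c_{ij}\ge f_{ij}+2\eta$}
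    \State \textbf{if} $i\in R$ \textbf{then} $f_{ij}\gets f_{ij}+\eta$; $j\gets i$. \Comment{\Pay}
    \State \textbf{else} $x_{ij}\gets x_{ij}-1/K$. \Comment{\Trim}
  \Else
    \State Remove $j$ from $R$; if $R\ne\varnothing$, let $j$ be any agent in $R$. \Comment{\Resolve}
  \EndIf
\EndWhile
\State \Return $x$.
\end{algorithmic}
\end{algorithm}

\subsection{Invariants and correctness}

The estimates enter the analysis only through two consequences of the test. Just before a \Pay{} or \Trim{} step on the pair $(i,j)$,
\begin{equation}
c_{ij}(x)\ge f_{ij}+\eta.
\label{eq:room}
\end{equation}
Just before a \Resolve{} step at $j$,
\begin{equation}
c_{ij}(x)<f_{ij}+3\eta\qquad\text{for all }i.
\label{eq:settled}
\end{equation}

\begin{lemma}[Invariant and termination]
\label{lem:invariant}
At all times $x_{ij}\in\{0,\frac1K,\dots,1\}$ and
\[
f_{ij}\le c_{ij}(x)\qquad\text{for all }i,j.
\]
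The algorithm stops after at most $n/\eta+n^2K+n$ iterations.
\end{lemma}
\begin{proof}
The invariant holds initially, and \Resolve{} changes neither $x$ nor $f$. By~\eqref{eq:room}, \Pay{} preserves it. Consider a \Trim{} step on $(i,j)$. By~\eqref{eq:room} we have $c_{ij}(x)>0$, so normalization gives $x_{ij}>0$, and hence $x_{ij}\ge1/K$. The step lowers $c_{ij}$ by at most $L/K\le\eta$, so $c_{ij}\ge f_{ij}$ still holds by~\eqref{eq:room}. The other credits at $j$ do not fall, by cross-monotonicity, and the credits at other recipients do not change.

The invariant and efficiency give $\sum_{i,j}f_{ij}\le\sum_ju_j(x)\le n$, so there are at most $n/\eta$ \Pay{} steps. Each entry of $x$ is trimmed at most $K$ times, and each agent is resolved once.
\end{proof}

\begin{lemma}[Core stability]
\label{lem:core}
The returned exchange is exactly core-stable.
\end{lemma}
\begin{proof}
An entry $x_{ij}$ is trimmed only when $i$ is resolved and $j$ is not. Given a nonempty coalition $T$, let $j$ be the member that is resolved first. Then $x_{ij}=1$ for all $i\in T$, including $i=j$. Monotonicity gives $u_j(x)\ge u_j(\one[T])$, so $T$ does not block.
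\end{proof}

\begin{lemma}[Reciprocity]
\label{lem:reciprocity}
The returned exchange is $\eps$-reciprocal.
\end{lemma}
\begin{proof}
Column $j$ of $x$ and of $f$ changes only while $j$ holds the token, and a resolved agent never holds it again. So~\eqref{eq:settled} remains true to the end. Together with Lemma~\ref{lem:invariant}, it shows that the final values satisfy $e_{ij}:=c_{ij}(x)-f_{ij}\in[0,3\eta]$ for all $i,j$. Write
\[
\Delta_i(x)=\Bigl(\sum_k f_{ik}-\sum_k f_{ki}\Bigr)+\Bigl(\sum_k e_{ik}-\sum_k e_{ki}\Bigr).
\]
The second bracket is the difference of two numbers in $[0,3n\eta]$. The first is $\eta$ times the number of \Pay{} steps that move the token to $i$, minus $\eta$ times the number that move it from $i$. The \Resolve{} steps divide the \Pay{} steps into $n$ walks, possibly of length zero. In any walk, the numbers of arrivals at $i$ and departures from $i$ differ by at most one. Hence $|\Delta_i(x)|\le n\eta+3n\eta=\eps$.
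\end{proof}

\begin{theorem}
\label{thm:fptas}
Suppose that the shares are cross-monotone and $L$-Lipschitz in their own coordinates. For every rational $0<\eps\le1$, Algorithm~\ref{alg:token} computes an exactly core-stable, $\eps$-reciprocal exchange. It makes $O(n^4L/\eps)$ queries of tolerance $\eps/(4n)$, and $O(n^4L/\eps)$ further operations on numbers of polynomial bit length.

It is therefore an FPTAS when the value of $L$ is polynomially bounded and the oracle is efficient. This covers Shapley sharing with monotone lattice-submodular utilities.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:core} and~\ref{lem:reciprocity} give correctness. By Lemma~\ref{lem:invariant} there are $O(n^3L/\eps)$ iterations, and each uses $n$ queries and $O(n)$ other operations. The matrices $x$ and $f$ can be stored as the nonnegative integers $Kx_{ij}\le K$ and $f_{ij}/\eta\le1/\eta$. Proposition~\ref{prop:shapley} gives the last assertion.
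\end{proof}

An answer of tolerance $\eps/(32n^3)$ also has tolerance $\eps/(4n)$, so the theorem holds in particular with the oracle used in~\cite{AR26}.

\section{PPAD Hardness for Complementary Datasets}
\label{sec:hardness}

The source problem, the star economy, and the use of blocking pairs in this section are those of~\cite[Section~4]{AR26}. So is the idea of spreading an effort over a group through a term that needs every member. The simplification comes from the form of the center's utility.

\subsection{The source problem}

\begin{definition}[Directed Public-Goods Equilibrium (DPGE)]
An instance consists of a directed graph $G=([n],E)$ without loops, where $n\ge2$, and a rational $\delta\in(0,1]$. A solution is a rational vector $s\in[0,1]^n$ with
\begin{equation}
\bigl|s_i-\max\{0,1-S_i\}\bigr|\le\delta\quad\text{for all }i,
\qquad\text{where } S_i=\sum_{j:(j,i)\in E}s_j.
\label{eq:dpge}
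\end{equation}
\end{definition}

\begin{theorem}[{Papadimitriou and Peng~\cite[Section~5.1]{PP23}}]
\label{thm:pp}
There is a polynomial $p$ such that DPGE with $\delta=1/p(n)$ is $\PPAD$-hard.
\end{theorem}

\subsection{The data-exchange instance}

The economy has $N=n+1$ agents: a center $0$ and leaves $1,\dots,n$. Let $\clp(t)=\min\{1,\max\{0,t\}\}$. For each leaf $j$, define
\[
z_j=N^2x_{j0},\qquad s_j=\clp(z_j-n),\qquad T_j=\{j\}\cup\{k:(j,k)\in E\}.
\]
Here $z_j$ is the rescaled data that $j$ gives to the center, and $s_j$ is the effort it encodes. We use the Leontief terms
\[
P_j(z)=\min\Bigl\{s_j,\ \min_{k\in T_j}z_k\Bigr\}.
\]
With $D=N^4$, the utilities are
\begin{equation}
u_0=\frac1D\sum_{j=1}^n\bigl(z_j-s_j+|T_j|\,P_j(z)\bigr),
\qquad u_i=\frac ND\,x_{0i}\quad(i\in[n]).
\label{eq:utilities}
\end{equation}
All credits are Shapley shares, and the requested accuracy is $\eps=\delta/(2D)$. The term $-s_j$ is there to cancel the credit that leaf $j$ earns from its own term $P_j$.

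\subsection{Shapley credits and validity of the instance}

\begin{lemma}[Shares and validity]
\label{lem:shares}
For each leaf $i$, we have $c_{0i}=u_i$ and $c_{i0}=\Phi_i/D$, where
\begin{equation}
\Phi_i=z_i-s_i+P_i(z)+\sum_{j:(j,i)\in E}P_j(z).
\label{eq:shares}
\end{equation}
All other shares are zero. The utilities are monotone and lattice-supermodular, vanish at zero, and lie in $[0,1]$. Utilities and shares are piecewise linear and $1$-Lipschitz in $\ell_\infty$.
\end{lemma}
\begin{proof}
Shapley shares are linear in the utility, so we compute them term by term. Suppose that a term $F$ depends only on the donors in a set $T$ and vanishes when any of them gives zero. In each order, the last member of $T$ has marginal $F$ and all other donors have marginal zero. Every member of $T$ therefore receives $F/|T|$. Applying this to $z_j-s_j$ with $T=\{j\}$, to $|T_j|P_j$ with $T=T_j$, and to $u_i$ with $T=\{0\}$ gives the stated shares.

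The claims about the linear functions $u_i=c_{0i}$ are clear. As functions of $z$, the terms $z_j-s_j$ and $P_j$ are piecewise linear, nondecreasing, $1$-Lipschitz in $\ell_\infty$, and zero at zero. They are also lattice-supermodular. The first depends on one coordinate. The second is a minimum of nondecreasing functions of single coordinates, so
\[
P_j(z\wedge w)=\min\{P_j(z),P_j(w)\},\qquad P_j(z\vee w)\ge\max\{P_j(z),P_j(w)\},
\]
and we add these two relations.

Both $Du_0$ and $\Phi_i$ are nonnegative combinations of these terms, with total weight at most $n+n^2\le N^2$. They are thus monotone, lattice-supermodular, and $N^2$-Lipschitz in $z$. Since $z_j=N^2x_{j0}$ and $D=N^4$, the functions $u_0$ and $c_{i0}$ are $1$-Lipschitz in $x$. Together with $u_0(0)=0$, this also gives $u_0\le1$.
\end{proof}

\subsection{Decoding the source equilibrium}

\begin{lemma}[Decoding]
\label{lem:decode}
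If $x$ is $\eps$-reciprocal and no pair $\{0,i\}$ $\eps$-blocks it, then $s$ satisfies~\eqref{eq:dpge}.
\end{lemma}
\begin{proof}
We measure utilities in units of $1/D$, so that the allowed error is $D\eps=\delta/2$.

\emph{Every leaf's credit is close to $N$.} The center earns credit $\sum_{i\ge1}Du_i\le nN$, so its reciprocity gives $Du_0\le nN+\delta/2$. Full sharing within $\{0,i\}$ sets $z_i=N^2$ and gives the center at least $N^2-1=nN+n$. The center would gain at least $n-\delta/2>\delta/2$. Leaf $i$ would obtain $N$, and since the pair does not block, $N-\delta/2\le Du_i\le N$. Reciprocity of the leaf says $|\Phi_i-Du_i|\le\delta/2$. Hence
\begin{equation}
|\Phi_i-N|\le\delta\qquad(i\in[n]).
\label{eq:target}
\end{equation}

\emph{The efforts form an equilibrium.} Since $P_j\le s_j\le1$ for all $j$, formula~\eqref{eq:shares} gives $\Phi_i\le z_i+n-1$. By~\eqref{eq:target}, $z_i\ge2-\delta\ge1$ for every $i$. Thus $P_j=s_j$ for every $j$, and $\Phi_i=z_i+S_i$. Now~\eqref{eq:target} reads
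\[
|(z_i-n)-(1-S_i)|\le\delta.
\]
The function $\clp$ is $1$-Lipschitz. It maps $z_i-n$ to $s_i$ and, because $S_i\ge0$, it maps $1-S_i$ to $\max\{0,1-S_i\}$. This proves~\eqref{eq:dpge}.
\end{proof}

\subsection{Hardness}

\begin{theorem}
\label{thm:hardness}
For some $\eps=1/\operatorname{poly}(N)$, it is $\PPAD$-hard to compute an $\eps$-reciprocal, $\eps$-core-stable exchange among $N$ agents with continuous, monotone, lattice-supermodular utilities and Shapley shares. This remains true under all of the following restrictions:
\begin{enumerate}
\item the center values only the leaves' data, and each leaf has a linear utility for the center's data alone;
\item utilities lie in $[0,1]$ and are zero on the zero bundle;
\item utilities and shares are piecewise linear, $1$-Lipschitz in $\ell_\infty$, and can be evaluated exactly on rational bundles in polynomial time;
\item only coalitions of two agents may block.
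\end{enumerate}
\end{theorem}
\begin{proof}
Take an instance from Theorem~\ref{thm:pp} and build the economy~\eqref{eq:utilities}. The accuracy $\eps=\delta/(2N^4)$ is inverse polynomial in $N$. Formulas~\eqref{eq:utilities} and~\eqref{eq:shares} have polynomial size and use only sums, integer multiples, minima, maxima, and division by $D$. They can therefore be written down and evaluated exactly in polynomial time. The remaining properties in items 1--3 follow from~\eqref{eq:utilities} and Lemma~\ref{lem:shares}. From any rational solution $x$ we compute $s$ in polynomial time, and $s$ solves the DPGE instance by Lemma~\ref{lem:decode}. That lemma uses only two-agent coalitions, which gives item~4.
\end{proof}

Akrami et al.~\cite{Akrami2025} prove that the exchange problem is in $\PPAD$ when utilities and shares are $L$-Lipschitz and computable in polynomial time, and $L/\eps$ is polynomially bounded. As in~\cite{AR26}, combining this with the hardness theorem gives the following.

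\begin{corollary}
The problem in Theorem~\ref{thm:hardness}, under restrictions 1--3, is $\PPAD$-complete. It has no FPTAS unless $\PPAD\subseteq\FP$.
\end{corollary}

\section*{AI Methodology Statement}
\addcontentsline{toc}{section}{AI Methodology Statement}
The proofs and text of this paper were produced by an AI system, starting from~\cite{AR26}. They have not been refereed or formally verified.

\end{document}
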